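\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled,linesnumbered,noend]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cM}{\mathcal{M}}

\begin{document}
\title{Tight Read-Write Trade-offs for Cache-Oblivious\\ Dynamic Programming and Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In non-volatile memory a write can cost $\omega$ times as much as a read. Blelloch and Gu abstracted matrix multiplication and many dynamic programming recurrences as $k$-d grids, and gave a cache-oblivious algorithm whose cost exceeds the symmetric bound by a factor of $\omega^{1/k}$. They proved this factor optimal for a restricted class of divide-and-conquer algorithms. They asked whether the restriction is needed, and whether a logarithmic term in their bound for the GAP recurrence can be removed.

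We answer both questions. For $k$-d grids we determine, up to constant factors, all the read and write costs that one algorithm can achieve simultaneously over all cache sizes. They are described by a single inequality relating the reads at one cache size to the writes at another. In particular, the factor $\omega^{1/k}$ is optimal among all cache-oblivious algorithms. For GAP we show that the logarithmic term is necessary when $\omega=1$, even for cache-aware algorithms. For larger $\omega$ we give an algorithm that reduces this term by a factor of $\log\omega$, and a matching lower bound.
\end{abstract}

\section{Introduction}

The \emph{ideal-cache model}~\cite{FLPR} charges an algorithm for moving lines of $B$ words between main memory and a cache of $M$ words. A \emph{cache-oblivious} algorithm does not know $M$ or $B$, so one sequence of operations has to serve every cache. To model non-volatile memory, one charges $1$ for reading a line and $\omega\ge1$ for writing it~\cite{BFGGS15}.

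Blelloch and Gu~\cite{BG} studied this cost for \emph{$k$-d grids}. The case $k=3$ includes classical matrix multiplication and the Parenthesis recurrence, and $k=2$ includes the LWS, RNA and GAP recurrences. Their main theorem is that a grid of size $n$ has asymmetric cache complexity
\begin{equation}\label{eq:bg}
\Theta\left(\frac{\omega^{1/k}\,n^k}{BM^{1/(k-1)}}\right).
\end{equation}
Their lower bound assumes the \emph{constant-branching cache-oblivious (CBCO) paradigm}: the algorithm is a divide-and-conquer with constant fan-out, whose splits depend only on the aspect ratios of the subproblem. Also, their bounds for GAP differ by a logarithmic term. These two gaps are the first two open problems in~\cite{BG}.

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lll}
\toprule
\textbf{Problem} & \textbf{Previous}~\cite{BG} & \textbf{This paper}\\
\midrule
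$k$-d grid, lower bound~\eqref{eq:bg} & CBCO algorithms & all cache-oblivious algorithms$^*$\\
$k$-d grid, other trade-offs & --- & characterized by~\eqref{eq:main}\\
GAP, $\omega=1$, lower bound & $\Omega\big(\frac{n^3}{BM}\big)$ & $\Theta\big(\frac{n^2}{B}(\frac nM+L)\big)$\\
GAP, cache-oblivious & $O\big(\frac{n^2}{B}(\frac{\sqrt\omega\,n}{M}+\omega\log\min\{\frac n{\sqrt M},\sqrt M\})\big)$ & $\Theta\big(\frac{n^2}{B}(\frac{\sqrt\omega\,n}{M}+\omega L)\big)^*$\\
GAP, cache-aware & --- & $\Theta\big(\frac{n^2}{B}(\frac nM+\omega L)\big)$\\
\bottomrule
\end{tabular}
\caption{Sequential cache complexity, where $L=1+\log_{\omega+1}(n^2/M)$. (*) For every $M$, the lower bound holds at cache size $M$ or at cache size $\omega^{(k-1)/k}M$, with $k=2$ for GAP.}\label{tab}
\end{table}

Our first contribution is to replace~\eqref{eq:bg} by a complete description of what cache-oblivious algorithms can do. Let $\rho(M)$ and $\sigma(M)$ be the numbers of words that an algorithm reads and writes per grid cell with a cache of size $M$. Always $\sigma\le\rho$. We show that every cache-oblivious algorithm satisfies
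\begin{equation}\label{eq:main}
\rho(M_1)^{k-2}\,\big(M_2\,\rho(M_1)+M_1\,\sigma(M_2)\big)=\Omega(1)\qquad\text{for all }M_1,M_2 .
\end{equation}
Conversely, every pair of functions $\sigma\le\rho$ satisfying~\eqref{eq:main} is achieved by a single algorithm, up to constant factors and the cost of writing the output.

Our second contribution is to determine the cache complexity of GAP. The bound~\eqref{eq:bg} ignores the order in which table entries become available, and in GAP this order has a cost of its own. We bound that cost from below with an entropy argument and match the bound with a new algorithm.

Table~\ref{tab} lists the bounds. In summary, the new results are as follows.
\begin{itemize}
\item We characterize the achievable read and write costs of $k$-d grids (Theorems~\ref{thm:lower} and~\ref{thm:upper}).
\item We remove the CBCO assumption. For \emph{every} $M$, any cache-oblivious algorithm pays~\eqref{eq:bg} at cache size $M$ or at cache size $\omega^{(k-1)/k}M$ (Corollary~\ref{cor:cbco}). A claim about each single size would be false, since an unrestricted algorithm can be tuned to one size. We also find the optimal overhead for any given set of sizes (Corollary~\ref{cor:set}).
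\item We show that non-constant branching never helps: every cache-oblivious algorithm is matched by a constant-branching one at all cache sizes at once (Corollary~\ref{cor:universal}).
\item We prove tight bounds for GAP for every $\omega$ (Theorem~\ref{thm:gap}). At $n=M$, for example, the symmetric lower bound rises from $n^2/B$ to $(n^2/B)\log n$. The asymmetric upper bound falls from $\omega(n^2/B)\log n$ to $\omega(n^2/B)(1+\log_{\omega+1}n)$.
\end{itemize}

\section{Preliminaries and Related Work}\label{sec:prelim}

\paragraph{Ideal-cache model with asymmetric costs.}
The cache starts empty, and a line must be read into it before any of its words is accessed. A modified line is written when it is evicted, and all lines are evicted at the end. With $R$ reads and $W\le R$ writes, the cost is $Q=R+\omega W$. Rounding $\omega$ changes $Q$ by at most a factor of two, so we take $\omega$ to be an integer.

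An algorithm is cache-oblivious if its sequence of operations does not depend on $M$ and $B$. It may depend on $n$, on $\omega$, on the input and on random bits. Our lower bounds hold for every replacement policy. Since the ideal cache replaces optimally, for upper bounds it is enough to exhibit one policy. Our policies divide the cache into a few parts, and a line needed by two parts is stored once. As usual, index arithmetic and recursion control are free.

\paragraph{Problem definitions.}
As in~\cite{BG}, we study a fixed set of atomic operations. A \emph{computation} consists of input entries, a set $O$ of output entries, and \emph{cells}. A cell takes the values of some entries as arguments and contributes to one output entry. The value of an output entry is the sum of its cells under an associative and commutative operation $\oplus$. Output entries may be arguments of other cells, as in dynamic programming.

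An \emph{item} of an entry is its value or a partial sum of some of its cells. A word holds at most one item. Within the cache, an algorithm may copy or erase an item, evaluate a cell, or combine two partial sums of the same entry. It may also \emph{finalize} an entry, turning a partial sum of all its cells into its value. Each cell is evaluated once and each output entry is finalized once. Main memory holds just the inputs at the start and must hold the outputs at the end, so
\begin{equation}\label{eq:output}
BR\ge BW\ge|O|.
\end{equation}
The order of operations, the data layout and the temporary space are unrestricted. The lower bounds use the model through~\eqref{eq:output} and the following lemma.

\begin{lemma}\label{lem:basic}
Let $J$ be a time interval of an execution.
\begin{enumerate}
\item[(a)] If the value of $x$ is used as an argument during $J$, then it is in the cache at the start of $J$, or it is read during $J$, or $x$ is finalized during $J$.
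\item[(b)] If a cell of $y$ is evaluated during $J$, then an item of $y$ is in the cache at the end of $J$, or an item of $y$ is written during $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), these are the only ways in which a first copy of the value can be in the cache during $J$. For (b), the cell is evaluated only once and is part of the output, so some item including it exists at the end of $J$. No such item existed before $J$. Hence, if the item is in main memory, it was written during $J$.
\end{proof}

\paragraph{Discussion of previous work.}
Cutting an execution into segments is due to Hong and Kung~\cite{HK}, and bounding each segment by the Loomis--Whitney inequality is due to Irony, Toledo and Tiskin~\cite{ITT}. The closest lower bound without the CBCO assumption is by Carson et al.~\cite{Carson}. They run one algorithm on two cache sizes to show that a communication-optimal cache-oblivious algorithm for matrix multiplication cannot be write-avoiding. We use the same idea and obtain the tight trade-off, for every $k$ and any number of extra reads. Comparisons of one execution on two machines also appear in~\cite{BP,BF}. Our grid algorithm generalizes that of~\cite{BG}, which keeps one fixed aspect ratio through the recursion.

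For GAP~\cite{GP}, Chowdhury and Ramachandran~\cite{CR} gave a quadrant recursion with $O(n^3/(B\sqrt M))$ transfers. Blelloch and Gu obtained the bound in Table~\ref{tab} by treating the rows and columns as separate $2$-d grids. Later work improves the span~\cite{Tang} and the parallel overhead~\cite{GNS}, and we know of no later improvement in the sequential bound. De Stefani and Gupta~\cite{DG} give symmetric lower bounds for Parenthesis-type recurrences.

Our GAP lower bound adapts the information-transfer tree of P\u{a}tra\c{s}cu and Demaine~\cite{PD}, including their use of high fan-out for trade-offs. Its potential function resembles the one used for transposition in~\cite{AV}. The new difficulty is that the algorithm chooses the order of the entries, and can avoid all transfer at many levels of the tree. Our GAP algorithm uses the quadrant order of~\cite{CR}, the two layouts of~\cite{BG}, and the idea of saving writes by a larger fan-out from~\cite{BFGGS15}.

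\section{$k$-d Grid Computation Structure}\label{sec:grid}

Fix a constant $k\ge2$ and write $d=k-1$. Let $\pi_i:\mathbb Z^k\to\mathbb Z^d$ delete the $i$-th coordinate. A \emph{$k$-d grid with $N$ cells} is a set of cells indexed by $N$ points of $\mathbb Z^k$. Cell $z$ has the arguments $I_1[\pi_1z],\dots,I_d[\pi_dz]$ and contributes to $O[\pi_kz]$. Within each array, different indices denote different entries. The \emph{full grid of size $n$} has index set $[n]^k$ and disjoint arrays.

In the lower bounds the index set is arbitrary and the arrays may overlap. The grid may also be part of a larger computation, in which case $|O|$ counts all output entries. Matrix multiplication is the full $3$-d grid. The Parenthesis recurrence $D_{i,j}=\min_l\{D_{i,l}+D_{l,j}+w(i,l,j)\}$ is a $3$-d grid with $\Theta(n^3)$ cells. Any family of cells, each determined by one argument and one output entry, is a $2$-d grid. This covers LWS, RNA and GAP.

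Fix a cache-oblivious algorithm, its input and its random bits. Its \emph{read rate} $\rho(M)$ is the minimum of $BR/N$ over all line sizes and replacement policies for a cache of size $M$. Its \emph{write rate} $\sigma(M)$ is the minimum of $BW/N$. Thus every run with cache size $M$ has
\[
R\ge N\rho(M)/B,\qquad W\ge N\sigma(M)/B,\qquad\text{and}\qquad\rho(M)\ge\sigma(M)\ge|O|/N .
\]

\section{Lower Bounds}\label{sec:lower}

Section~\ref{sec:two} proves inequality~\eqref{eq:main}, and Section~\ref{sec:asym} derives the asymmetric lower bound from it.

\subsection{Reads and Writes at Two Cache Sizes}\label{sec:two}

We use the Loomis--Whitney inequality~\cite{LW}: every finite $S\subset\mathbb Z^k$ satisfies $|S|^{d}\le\prod_{i=1}^k|\pi_iS|$. The projections of a segment of the execution do not depend on the cache. We can therefore measure the input projections with one cache and the output projection with another.

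\begin{theorem}\label{thm:lower}
For every cache-oblivious algorithm on a $k$-d grid, and all cache sizes $M_1\le|O|$ and $M_2$,
\[
\rho(M_1)^{d-1}\big(M_2\,\rho(M_1)+M_1\,\sigma(M_2)\big)\ \ge\ \frac1{2\cdot6^{d}}.
\]
\end{theorem}
\begin{proof}
Write $\rho=\rho(M_1)$ and $\sigma=\sigma(M_2)$. If $\rho>M_1$, the left side is at least $1$, so assume $\rho\le M_1$. Let $p=\lfloor\rho N/M_1\rfloor$. Since $\rho N\ge|O|\ge M_1$, we have
\[
1\le p\le N,\qquad \frac{\rho N}{2M_1}\le p\le\frac{\rho N}{M_1}.
\]
Cut the sequence of operations into $p$ intervals, each evaluating at least $\lfloor N/p\rfloor$ cells of the grid. Let $S_t$ be the set of these cells in interval $t$.

Apply Lemma~\ref{lem:basic}(a) to the run attaining $\rho$. Each entry is finalized at most once, so for every $i\le d$,
\[
\sum_t|\pi_iS_t|\le pM_1+\rho N+|O|\le3\rho N .
\]
Apply Lemma~\ref{lem:basic}(b) to the run attaining $\sigma$. It gives
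\[
\sum_t|\pi_kS_t|\le pM_2+\sigma N .
\]
By the Loomis--Whitney inequality and then H\"older's inequality,
\[
p\,\lfloor N/p\rfloor^{d/k}\le\sum_t\prod_{i=1}^k|\pi_iS_t|^{1/k}\le(3\rho N)^{d/k}(pM_2+\sigma N)^{1/k}.
\]
Raising this to the power $k$ and using $p\lfloor N/p\rfloor\ge N/2$ gives $p(N/2)^d\le(3\rho N)^d(pM_2+\sigma N)$. Hence
\[
6^{-d}\le\rho^d\left(M_2+\frac{\sigma N}{p}\right)\le\rho^dM_2+2\rho^{d-1}\sigma M_1 .\qedhere
\]
\end{proof}

The theorem also holds for the expected rates of a randomized algorithm, with the constant divided by $3^d$. Indeed, by Markov's inequality some choice of random bits keeps both rates within three times their expectations. Taking $M_1=M_2$ recovers the Hong--Kung bound $\rho(M)=\Omega(M^{-1/d})$. That case involves only one cache, so it also applies to cache-aware algorithms.

\subsection{Asymmetric Cache Complexity}\label{sec:asym}

Define the \emph{overhead} of an algorithm at cache size $M$ as
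\[
q(M)=M^{1/d}\big(\rho(M)+\omega\,\sigma(M)\big).
\]
For every line size, the cost is then at least $q(M)\cdot N/(BM^{1/d})$.

\begin{corollary}\label{cor:cbco}
For every cache-oblivious algorithm on a $k$-d grid, every $\lambda\ge1$ and every $M\le|O|/\lambda$,
\[
\max\{q(M),q(\lambda M)\}\ \ge\ \tfrac1{24}\min\{\lambda,\ \omega\lambda^{-1/d}\}^{1/d}.
\]
In particular, for $\lambda=\omega^{d/k}$, the cost at one of the two sizes $M'\in\{M,\lambda M\}$ is at least $\displaystyle\frac{\omega^{1/k}N}{24\,B\,(M')^{1/d}}$.
\end{corollary}
\begin{proof}
Let $q$ be the maximum. Then $\rho(\lambda M)\le q(\lambda M)^{-1/d}$ and $\sigma(M)\le qM^{-1/d}/\omega$, where in both expressions $q$ is a multiplicative factor. Theorem~\ref{thm:lower} with $M_1=\lambda M$ and $M_2=M$ gives
\[
\frac1{2\cdot6^d}\le q^d\left(\frac1\lambda+\frac{\lambda^{1/d}}\omega\right)\le\frac{2q^d}{\min\{\lambda,\omega\lambda^{-1/d}\}} .
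\]
The first claim follows because $6\cdot4^{1/d}\le24$. For $\lambda=\omega^{d/k}$, both terms of the minimum equal $\omega^{d/k}$.
\end{proof}

So no cache-oblivious algorithm improves on~\eqref{eq:bg} by more than a constant factor at all cache sizes. By Section~\ref{sec:grid}, this also removes the CBCO assumption from the lower bounds in~\cite{BG} for matrix multiplication and for the LWS, RNA and Parenthesis recurrences.

\section{A Matching Upper Bound on Asymmetric Memory}\label{sec:upper}

We now show that Theorem~\ref{thm:lower} is the only constraint on the rates. The arrays are stored in row-major order, with the $k$-th coordinate varying fastest in the inputs. Let $\delta=1/(9k)$. We make the tall-cache assumption $B^d\le\delta M$.

\begin{theorem}\label{thm:upper}
Let $\cM\subset[1/\delta,n^d]$ be a finite set of cache sizes. Let $\rho$ and $\sigma$ be positive functions on $\cM$ with $\sigma\le\rho$ and
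\begin{equation}\label{eq:hyp}
\rho(M_1)^{d-1}\big(M_2\,\rho(M_1)+M_1\,\sigma(M_2)\big)\ge1\qquad\text{for all }M_1,M_2\in\cM .
\end{equation}
Then one cache-oblivious algorithm computes the full grid of size $n$ in $\Theta(n^k)$ work, with
\[
R=O\left(\frac{n^k\rho(M)}B\right)\qquad\text{and}\qquad W=O\left(\frac{n^k\sigma(M)+n^d}B\right)
\]
for every $M\in\cM$ and every $B\le(\delta M)^{1/d}$. The hidden constants depend only on $k$.
\end{theorem}

By padding with empty cells, we may assume that $n$ is a power of two. A box has \emph{shape} $(a,b)$ if its first $d$ sides are $a$ and its last side is $b$. Its output face has $a^d$ entries, and each of its input faces has $a^{d-1}b$. A large $b$ saves writes and a large $a$ saves reads. The algorithm makes each box just deep enough for the write targets, and~\eqref{eq:hyp} will imply the read targets.

Let $\varepsilon=\delta/2^{d+2}$. For $M\in\cM$, let $a_M$ be the largest power of two with $a_M^d\le\delta M$. For $a=1,2,4,\dots,n$, let $\beta(a)$ be the least power of two that is at least
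\[
\min\Big\{n,\ \max\big(\{a\}\cup\{\varepsilon/\sigma(M):M\in\cM,\ a_M\le a\}\big)\Big\},
\]
and let $\beta(1/2)=1$. Then $\beta$ is nondecreasing and $a\le\beta(a)\le n$. We run Algorithm~\ref{alg:grid} on the whole grid. It uses the fixed table $\beta$ and never sees the actual cache.

\begin{algorithm}[t]
\caption{$\textsc{Grid}(X)$, for a box $X$ of shape $(a,b)$}\label{alg:grid}
\DontPrintSemicolon
\uIf{$a=b=1$}{evaluate the cell and add it to its output entry\;}
\uElseIf{$b>\beta(a/2)$}{halve the last side and recurse on the two boxes\;}
\Else{halve each of the first $d$ sides and recurse on the $2^d$ boxes\;}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
All boxes at one depth of the recursion have the same shape. By induction every shape satisfies $\beta(a/2)\le b\le\beta(a)$, and so $a\le2b$. The shape $(a,\beta(a))$ occurs for every $a$. The work is $\Theta(n^k)$ because every internal call has at least two children.

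Fix $M$ and $B$. Taking $M_1=M_2=M$ in~\eqref{eq:hyp} and using $\sigma\le\rho$ gives
\begin{equation}\label{eq:hk}
\rho(M)\ge(2M)^{-1/d}\ge1/(2n).
\end{equation}
We use one part of the cache for the output and another for the inputs.

\emph{The output.} While a box of shape $(a_M,\beta(a_M))$ is processed, keep its output face in the cache. Since $a_M>B/2$, a row of this face meets at most $a_M/B+2\le5a_M/B$ lines. The face therefore takes at most $5a_M^d/B\le5\delta M/B$ lines. There are $n^k/(a_M^d\beta(a_M))$ such boxes, and $\beta(a_M)\ge\min\{n,\varepsilon/\sigma(M)\}$. So the output causes $O((n^k\sigma(M)+n^d)/B)$ reads and writes. There are no other writes. By~\eqref{eq:hk} and $\sigma\le\rho$, these reads are within the claimed bound.

\emph{The inputs.} Let $(a,b)$ be the first shape in the recursion with $a^{d-1}b\le\delta M$. It is not the root, since $n^d\ge M$. The preceding shape is $(a,2b)$ or $(2a,b)$, so
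\begin{equation}\label{eq:face}
a^{d-1}b>\delta M/2^d .
\end{equation}
With $a\le2b$ and $\delta M\ge B^d$ this gives $b>B/4$. While a box of shape $(a,b)$ is processed, keep its $d$ input faces in the cache. They take at most $9d\,a^{d-1}b/B\le9d\,\delta M/B$ lines. Both parts fit, because $(5+9d)\delta\le1$. There are $n^k/(a^db)$ such boxes, so the inputs cause $O(n^k/(aB))$ reads.

It remains to show that $u=a\rho(M)$ is $\Omega(1)$. If $b\le2a$, then~\eqref{eq:face} gives $a^d=\Omega(M)$, and we are done by~\eqref{eq:hk}. Otherwise, as $b\le\beta(a)$, some $M'\in\cM$ has $a_{M'}\le a$ and $b\le2\varepsilon/\sigma(M')$. The first condition gives $M'<(2a)^d/\delta$. The second, with~\eqref{eq:face}, gives
\[
M\sigma(M')\le\frac{2^da^{d-1}b}\delta\cdot\frac{2\varepsilon}b=\frac{a^{d-1}}2 .
\]
Now~\eqref{eq:hyp} with $M_1=M$ and $M_2=M'$ yields
\[
1\le\frac{(2u)^d}\delta+\frac{u^{d-1}}2 .
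\]
So either $u\ge1$ or $(2u)^d\ge\delta/2$.
\end{proof}

\begin{corollary}\label{cor:universal}
For every cache-oblivious algorithm $A$ for the full grid and every input, there is a table $\beta$ such that Algorithm~\ref{alg:grid} makes at most a constant times as many reads, and a constant times as many writes, as $A$. This holds simultaneously for all integers $M,B$ with $B^d/\delta\le M\le n^d$.
\end{corollary}
\begin{proof}
The left side of~\eqref{eq:hyp} is homogeneous of degree $d$ in $(\rho,\sigma)$. By Theorem~\ref{thm:lower}, the rates of $A$ multiplied by $12$ satisfy~\eqref{eq:hyp}. Apply Theorem~\ref{thm:upper}. The term $n^d$ is absorbed by~\eqref{eq:output}.
\end{proof}

A real machine has only a few cache sizes. The next corollary gives the best overhead for any such set.

\begin{corollary}\label{cor:set}
Let $\cM\subset[1/\delta,(n/\omega)^d]$ be finite and nonempty. For the full grid, the minimum of $\max_{M\in\cM}q(M)$ over all cache-oblivious algorithms is $\Theta(\Gamma)$, where
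\[
\Gamma=\max_{M,M'\in\cM,\ M\le M'}\ \min\left\{\frac{M'}M,\ \omega\Big(\frac M{M'}\Big)^{1/d}\right\}^{1/d}.
\]
\end{corollary}
\begin{proof}
The lower bound is Corollary~\ref{cor:cbco}. For the upper bound take $\rho(M)=\Gamma M^{-1/d}$ and $\sigma=\rho/\omega$. With $\lambda=M_1/M_2$, the left side of~\eqref{eq:hyp} is $\Gamma^d(1/\lambda+\lambda^{1/d}/\omega)$. This is at least $1$ for $\lambda\ge1$ by the definition of $\Gamma$, and for $\lambda<1$ because $\Gamma\ge1$. Theorem~\ref{thm:upper} gives cost $O(\Gamma n^k/(BM^{1/d})+\omega n^d/B)$. The first term dominates since $n\ge\omega M^{1/d}$.
\end{proof}

We always have $\Gamma\le\omega^{1/k}$, which recovers the upper bound in~\eqref{eq:bg}. At the other extreme, expensive writes cost only a constant factor exactly when every ratio between two sizes in $\cM$ is $O(1)$ or $\Omega(\omega^{k-1})$. For matrix multiplication, for instance, caches whose sizes are a factor $\omega^2$ apart can all be served at the symmetric cost.

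\section{The GAP Recurrence}\label{sec:gap}

Given the boundary values in row $0$ and column $0$, the GAP recurrence defines, for $1\le i,j\le n$,
\[
D_{i,j}=\min\Big\{D_{i-1,j-1}+r(i,j),\ \ \min_{0\le q<j}\{D_{i,q}+w'(q,j)\},\ \ \min_{0\le p<i}\{D_{p,j}+w(p,i)\}\Big\}.
\]
Each term is a cell, and the output is the table of $n^2$ entries. We assume that weights and boundary values are computed from their indices without memory accesses. Storing $O(1)$ words per index instead changes only the constants. In this section $\delta$ is a sufficiently small absolute constant.

\begin{theorem}\label{thm:gap}
Let $B^2/\delta\le M\le n^2$ and $L=1+\log_{\omega+1}(n^2/M)$.
\begin{enumerate}
\item[(a)] The optimal cost of GAP among cache-aware algorithms is $\displaystyle\Theta\left(\frac{n^2}B\Big(\frac nM+\omega L\Big)\right)$.
\item[(b)] A cache-oblivious algorithm with $\Theta(n^3)$ work has cost $\displaystyle O\left(\frac{n^2}B\Big(\frac{\sqrt\omega\,n}M+\omega L\Big)\right)$.
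\item[(c)] For every $M\le n^2/\sqrt\omega$, every cache-oblivious algorithm costs at least a constant times the bound in~(b) at one of the cache sizes $M$ and $\sqrt\omega M$.
\end{enumerate}
\end{theorem}

For $\omega=1$, part (a) shows that the symmetric algorithm of~\cite{BG} is optimal, including its logarithmic term. The bound in (b) is never asymptotically worse than that of~\cite{BG}, since $\log_{\omega+1}(n/M)\le1+n/(\omega M)$.

\subsection{Lower Bound}

Call each row and each column of the $n\times n$ table a \emph{lane}. Whenever $x$ precedes $y$ in a lane, some cell takes $x$ as its argument and contributes to $y$. The entries of a lane are therefore finalized in order. We use no other property of the recurrence.

The proof builds a tree over time, and shows that a transfer is forced whenever a lane is spread over many children of a node. Two elementary lemmas show that this happens often, whatever order the algorithm chooses. We use the convention $0\ln0=0$.

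\begin{lemma}\label{lem:entropy}
If a set of $s\ge1$ table entries has $s_\lambda$ entries in lane $\lambda$, then $\sum_\lambda s_\lambda\ln s_\lambda\le s\ln s$.
\end{lemma}
\begin{proof}
Choose an entry of the set uniformly at random. It has entropy $\ln s$. The entropies of its row and its column add up to $2\ln s-\frac1s\sum_\lambda s_\lambda\ln s_\lambda$. By subadditivity of entropy, this sum is at least $\ln s$.
\end{proof}

\begin{lemma}\label{lem:split}
Let $s=s_1+\dots+s_f$ with all $s_j\ge0$. Call $j$ \emph{light} if $\omega s_j\le s_1+\dots+s_{j-1}$, and let $m$ be the sum of $s_j$ over the light $j$. Then
\[
s\ln s-\sum_js_j\ln s_j\ \le\ s\ln\big(4(\omega+1)\big)+m\ln f .
\]
\end{lemma}
\begin{proof}
The left side is $\sum_js_j\ln(s/s_j)$, summed over $s_j>0$. Let $t_j=s_1+\dots+s_j$. If $j$ is not light, then $t_j<(\omega+1)s_j$. These indices therefore contribute at most
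\[
s\ln(\omega+1)+\sum_js_j\ln(s/t_j)\le s\ln(\omega+1)+\int_0^s\ln(s/x)\,dx=s\ln(\omega+1)+s .
\]
By concavity, the light indices contribute at most $m\ln(fs/m)\le m\ln f+s/e$. Finally, $1+1/e<\ln4$.
\end{proof}

\begin{theorem}\label{thm:gaplower}
For $M\le n^2$ and any $B$, every algorithm for GAP, cache-aware or not, has cost $\Omega(\omega n^2L/B)$.
\end{theorem}
\begin{proof}
Let $f=(4(\omega+1))^4$ and $h=\lfloor\log_f(n^2/(16M))\rfloor$. By~\eqref{eq:output} we have $Q\ge\omega n^2/B$, which suffices if $h\le0$. For $h\ge1$ we have $L=O(h)$, and we prove that $Q\ge\omega n^2h/(12B)$.

Cut the execution into $f^h$ time intervals, each finalizing at most $\lceil n^2/f^h\rceil\le2n^2/f^h$ entries. Make them the leaves of a complete $f$-ary tree, and identify each node with the union of the intervals below it. For a node $v$ and a lane $\lambda$, let $C(v,\lambda)$ be the entries of $\lambda$ finalized during $v$. For a non-root $v$, let $P(v,\lambda)$ be the entries of $\lambda$ finalized during the earlier siblings of $v$. Call the pair $(v,\lambda)$ light if $\omega|C(v,\lambda)|\le|P(v,\lambda)|$, and let
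\[
\Lambda=\sum_{(v,\lambda)\text{ light}}|C(v,\lambda)| .
\]

\emph{Step 1: $\Lambda$ is large.} Let $\Phi_\ell$ be the sum of $|C(v,\lambda)|\ln|C(v,\lambda)|$ over all lanes and all nodes of depth $\ell$. Then $\Phi_0=n^2\ln n^2$. Lemma~\ref{lem:entropy}, applied to each leaf, gives $\Phi_h\le n^2\ln(2n^2/f^h)$. Hence
\[
\Phi_0-\Phi_h\ge n^2(h\ln f-\ln2).
\]
Next apply Lemma~\ref{lem:split} to every internal node and every lane, with $s_j$ the number of entries of the lane finalized in the $j$-th child. At each depth the totals $s$ add up to $2n^2$. Thus
\[
\Phi_0-\Phi_h\le2n^2h\ln\big(4(\omega+1)\big)+\Lambda\ln f=\big(n^2h/2+\Lambda\big)\ln f .
\]
Since $f\ge2^{12}$, we conclude that
\begin{equation}\label{eq:Lambda}
\Lambda\ge n^2\big(h/2-1/12\big).
\end{equation}

\emph{Step 2: each light pair forces transfers.} Fix a light pair $(v,\lambda)$ with $C=C(v,\lambda)$ nonempty, and let $P=P(v,\lambda)$. Let $J$ be the union of the earlier siblings of $v$. Define the following three counts:
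\begin{itemize}
\item $c$, the number of cache words holding an item of an entry of $\lambda$ at the start of $v$;
\item $g$, the number of words read during $v$ that hold the value of an entry of $P$;
\item $z$, the number of words written during $J$ that hold an item of an entry of $C$.
\end{itemize}
For each $x\in P$ and $y\in C$ there is a cell from $x$ to $y$. It is evaluated after $x$ is finalized and before $y$ is, and so during $J$ or during $v$.

Suppose that every $x\in P$ has such a cell evaluated during $v$. No entry of $P$ is finalized during $v$, so Lemma~\ref{lem:basic}(a) gives $c+g\ge|P|\ge\omega|C|$. Otherwise, some $x\in P$ has its cells to all $y\in C$ evaluated during $J$, and Lemma~\ref{lem:basic}(b) gives $c+z\ge|C|$. In both cases,
\begin{equation}\label{eq:pair}
g+\omega z+\omega c\ge\omega|C| .
\end{equation}

\emph{Step 3: no transfer is counted more than twice.} Consider a word counted in $g$ or $z$. It has a transfer time, and its entry has a finalization time. The parent of $v$ is the lowest node containing both times, and $v$ is its child containing the later one. So the transferred word determines $v$. It also determines $\lambda$ up to two choices, the row and the column of its entry. Over all pairs, the terms $g+\omega z$ therefore add up to at most $2BQ$.

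For a fixed $v$, the counts $c$ add up to at most $2M$. There are at most $2f^h\le n^2/(8M)$ non-root nodes, so all the counts $c$ add up to at most $n^2/4$. Summing~\eqref{eq:pair} and using~\eqref{eq:Lambda},
\[
2BQ\ge\omega\big(\Lambda-n^2/4\big)\ge\omega n^2\big(h/2-1/3\big)\ge\omega n^2h/6 .\qedhere
\]
\end{proof}

Some restriction on recomputation is needed for this theorem. If $M$ is a large multiple of $n$, a depth-first evaluation with a stack of depth $2n$ computes every entry inside the cache, in exponential time.

\subsection{A Matching Algorithm}

The algorithm of~\cite{BG} updates the table at every level of the quadrant recursion, and pays for writes at every level. We keep the same order of quadrants but update only once every $\log_2f$ levels, for a power of two $f\ge2$. At those levels a block collects all its pending contributions at once.

Pad $n$ to a power of two, and let $s_\ell=\max\{1,n/f^\ell\}$, stopping at the first $\ell$ with $s_\ell=1$. A \emph{block} is a square that occurs in the quadrant recursion. We keep a row-major array $H$ for the minima along rows and a column-major array $V$ for the minima along columns. Two scans initialize them to $H_{i,j}=D_{i,0}+w'(0,j)$ and $V_{i,j}=D_{0,j}+w(0,i)$. Then we run Algorithm~\ref{alg:gap} on the whole table.

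\begin{algorithm}[t]
\caption{$\textsc{Gap}(X)$, for a block $X$ of side $s$}\label{alg:gap}
\DontPrintSemicolon
\If{$s=s_\ell$ for some $\ell\ge1$}{
let $X'$ be the block of side $s_{\ell-1}$ that contains $X$\;
for each row of $X$, in $H$: $\textsc{Pull}$(its part in $X'$ to the left of $X$, its part in $X$)\;
for each column of $X$, in $V$: $\textsc{Pull}$(its part in $X'$ above $X$, its part in $X$)\;
}
\uIf{$X$ is a single entry $(i,j)$}{
store $D_{i,j}=\min\{H_{i,j},\,V_{i,j},\,D_{i-1,j-1}+r(i,j)\}$ in both $H_{i,j}$ and $V_{i,j}$\;}
\Else{call $\textsc{Gap}$ on $X_{00},X_{01},X_{10},X_{11}$, in this order\;}
\end{algorithm}

The procedure $\textsc{Pull}(S,T)$ evaluates all cells from a \emph{source} segment $S$ to a \emph{target} segment $T$ and accumulates them in $T$. It returns at once if $S$ is empty, and scans $S$ if $|T|=1$. Otherwise it halves both segments and recurses on the four pairs of halves. The halving is exact, because $|T|$ is a power of two that divides $|S|$. The diagonal term is taken from $H$, or from the boundary.

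For correctness, observe that the quadrant order visits a block after all blocks of the same side to its left or above it. So every source and every diagonal term is final when it is used. Two entries of a lane lie in a common block of side $s_{\ell-1}$ but in different blocks of side $s_\ell$ for exactly one $\ell$. The cell between them is evaluated at that level, before the later entry is finalized. Each cell is thus evaluated once, and the work is $\Theta(n^3)$.

\begin{lemma}\label{lem:pull}
Let $|T|=s$ and $|S|\le m$, where $m\ge B$. With $O(\delta M)$ words of cache, the accesses of $\textsc{Pull}(S,T)$ to $S$ cause $O(\frac mB(1+\frac mM))$ reads. If $s\ge B$, its accesses to $T$ cause $O(\frac sB(1+\frac sM))$ reads and writes.
\end{lemma}
\begin{proof}
Take the first depth $t$ at which $m/2^t\le\delta M$ or the target has length one. Then $2^t=O(1+m/M)$ and $m/2^t=\Omega(B)$. Each of the $4^t$ calls at this depth either keeps its source in the cache or scans it once, at a cost of $O(m/(2^tB))$ reads. The total is $O(2^tm/B)$. For the target, use a separate part of the cache and argue in the same way at the first depth with $s/2^t\le\delta M$.
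\end{proof}

\begin{lemma}\label{lem:gapupper}
Let $B^2/\delta\le M\le n^2$ and $L_f=1+\log_f(n^2/M)$. Algorithm~\ref{alg:gap} has
\[
R=O\left(\frac{fn^2}B\Big(L_f+\frac nM\Big)\right)\qquad\text{and}\qquad W=O\left(\frac{n^2}B\Big(L_f+\frac n{fM}\Big)\right).
\]
\end{lemma}
\begin{proof}
Let $b$ be the largest power of two with $b^2\le\delta M$, so that $2b>B$. Call the blocks of side $b$ \emph{tiles}. During the call on a tile, reserve a part of the cache for its entries in $H$ and $V$, and for the entries of $H$ bordering it above and to the left. These take $O(b^2/B)$ lines. Over all tiles this costs $O(n^2/B)$ reads and writes, as does the initialization. It pays for all finalizations, for all pulls at levels with $s_{\ell-1}\le b$, and for the targets at levels with $s_\ell\le b$.

There are $O(L_f)$ levels with $s_{\ell-1}>b$. Each has $2n^2/s_\ell$ pulls, with sources of length at most $s_{\ell-1}$. Since $B\le s_{\ell-1}\le fs_\ell$, Lemma~\ref{lem:pull} bounds the source reads of such a level by
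\[
O\left(\frac{fn^2}B\Big(1+\frac{s_{\ell-1}}M\Big)\right).
\]
If also $s_\ell>b$, then $s_\ell\ge B$ and $s_\ell=n/f^\ell$. The targets of the level then cause $O(\frac{n^2}B(1+\frac n{f^\ell M}))$ reads and writes. Summing the geometric series over $\ell\ge1$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $f$ be the least power of two with $f\ge\max\{2,\sqrt\omega\}$. Then $L_f=\Theta(L)$ and $f+\omega/f=O(\sqrt\omega)$, so Lemma~\ref{lem:gapupper} gives (b).

For the upper bound in (a), replace $\textsc{Pull}$ by a cache-aware version. It cuts $T$ into pieces of length $\lfloor\delta M\rfloor$, and keeps each piece in the cache while it scans $S$. The bounds of Lemma~\ref{lem:pull} become $O(\frac mB(1+\frac sM))$ for the source and $O(\frac sB)$ for the target. Each of the $O(L)$ levels with $s_{\ell-1}>b$ now makes $O(n^2/B)$ writes and $O(\frac{fn^2}B(1+\frac{s_\ell}M))$ reads. Since $\sum_{\ell\ge1}fs_\ell\le2n+f$, the total cost is $O(\frac{n^2}B(\frac nM+\omega L))$.

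For the lower bounds, Theorem~\ref{thm:gaplower} supplies the term $\omega n^2L/B$ at every cache size. The cells along the rows form a $2$-d grid with $N=\Theta(n^3)$ cells, and $|O|=n^2$. Theorem~\ref{thm:lower} with $M_1=M_2=M$ then supplies the term $n^3/(BM)$ in (a). Corollary~\ref{cor:cbco} with $k=2$ supplies the remaining term in (c).
\end{proof}

\section{Conclusions and Future Work}

Constraints between pairs of cache sizes determine the read and write costs of cache-oblivious $k$-d grid algorithms. They show that the algorithm of Blelloch and Gu is optimal without the CBCO assumption, and they show how much can be gained when only some cache sizes matter. For GAP, the dependencies force an additional cost, which we determined for every $\omega$. Three questions remain.
\begin{enumerate}
\item Our results concern sequential cache complexity. Can they be achieved together with the span bounds of~\cite{BG}?
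\item Theorem~\ref{thm:lower} applies to any set of cells, but we have matched it only on square grids. What is the characterization for boxes with unequal sides?
\item Our lower bounds assume that the given cells are evaluated, so they do not cover Strassen-like algorithms. Is there a tight analogue of~\eqref{eq:main} for those algorithms?
\end{enumerate}

\end{document}
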